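# A short proof of the radius asymptotics for Gaussian free field excursion clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goswami, Rodriguez and Severo determined the tail of the radius of a finite excursion cluster of the Gaussian free field on $\mathbb Z^d$. We give a short proof of their theorem. One argument, based on Gaussian isoperimetry and a first-passage distance, gives the upper bounds in all dimensions and in both phases. One explicit shift of the field gives the three-dimensional lower bound at every level. The same proof gives the rotationally invariant asymptotics of the truncated two-point function.

## 1. Introduction

Let $\varphi$ be the Gaussian free field on $\mathbb Z^d$, $d\ge3$. It is the centred Gaussian field whose covariance is the Green function $g$ of simple random walk. Let $h_*$ be the critical level for percolation of $\{\varphi\ge h\}$, and let $\mathcal C$ be the cluster of $0$ in this set.

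We write $|\cdot|$ for the Euclidean norm, $B_r(x)=\{y\in\mathbb Z^d:|y-x|_\infty\le r\}$, $B_r=B_r(0)$, and $\partial B_r$ for the inner boundary of $B_r$. Paths and connected sets are nearest-neighbour. The prefix $*$ allows all steps of sup-norm $1$. Put
$$\mathsf A_h(N)=\mathbb P[\mathcal C\cap\partial B_N\neq\emptyset,\ |\mathcal C|<\infty],\qquad \tau_h(x)=\mathbb P[x\in\mathcal C,\ |\mathcal C|<\infty].$$

**Theorem 1.** *(a) If $d=3$, then for every $h\in\mathbb R$,*
$$\lim_{N\to\infty}\frac{\log N}{N}\log\mathsf A_h(N)=\lim_{|x|\to\infty}\frac{\log|x|}{|x|}\log\tau_h(x)=-\frac\pi6(h-h_*)^2 .$$

*(b) If $d\ge4$ and $h\ne h_*$, there are $c,C\in(0,\infty)$ such that for all $N\ge1$ and $x\neq0$,*
$$e^{-CN}\le\mathsf A_h(N)\le e^{-cN},\qquad e^{-C|x|}\le\tau_h(x)\le e^{-c|x|}.$$

### Previous work

The statements about $\mathsf A_h$ are Theorems 1.1 and 1.2 of Goswami, Rodriguez and Severo [GRS]. Their proof starts from the stretched-exponential bounds of [DGRS]. It uses two coarse-graining schemes, one for $d=3$ and one for $d\ge4$. It also uses capacity estimates for porous lines and tubes, and Sznitman's bounds on harmonic averages [Sz]. For $h<h_*$ it needs a further bootstrap on interfaces and contact points, with insertion tolerance obtained from an extension of the field to edge midpoints.

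The later work I know of also relies on coarse-graining.

- Muirhead and Severo [MS] treat the subcritical phase of a class of smooth Gaussian fields.
- Panagiotis and Severo [PS] prove exponential tails for the capacity of a finite cluster, without a sharp constant.
- Prévost [Pr] improves and partly simplifies the scheme of [GRS], for monotone first-passage problems for random interlacements.
- Goswami, Rodriguez and Shulzhenko [GRSh1, GRSh2] prove the analogue of Theorem 1 for the vacant set of interlacements.

The limit for $\tau_h$ in arbitrary directions was conjectured in [GRS]. It is remarked in [GRSh2] that the methods there can be adapted to prove it.

### What is new

The contribution is the proof. Like [GRS], it starts from [DGRS]. Its other inputs are the classical facts listed in Section 2, and it uses none of the other ingredients of [GRS] listed above. The main step is Proposition 2, a bound on long paths of rare local events. These events need not be monotone, so the supercritical phase needs no extra machinery.

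Here is the idea. Gaussian isoperimetry bounds the probability of an event by $e^{-s^2/2}$, where $s^2$ is the least Dirichlet energy of a perturbation that moves a typical configuration into the event. A large finite cluster is bordered by a long path of locally atypical sites. To make a typical site atypical, a perturbation must either have size about $|h-h_*|$ there or vary nearby. Along a path of diameter $N$, the first option costs $(h-h_*)^2$ times the capacity of a segment, and the second costs order $N$. This energy bound is deterministic, so no paths have to be counted.

Some ideas are borrowed. The passage time we use is of the type studied in [GT]; see [AP] for first-passage percolation with monotone weights in the free field. Combining concentration with approximate additivity is classical in that subject [Ke]. Lower bounds by shifting the field appear in [BDZ, Sz, GRS]. Our two-level shift is a Gaussian counterpart of the "harmonic humpback" of [GRSh2].

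## 2. Results used

**Sharpness.** Given an integer $r\ge2$, a *strand* at level $\ell$ is a connected subset of $\{\varphi\ge\ell\}$ of sup-norm diameter at least $r/5$. A site $x$ is *good at level $\ell$* if $B_r(x)$ contains a strand, and any two strands in $B_{2r}(x)$ are connected in $\{\varphi\ge\ell\}\cap B_{4r}(x)$.

By [DGRS, Theorem 1.1], for each $h\ne h_*$ there are $c,\kappa>0$ such that for all $r$,
$$\begin{aligned}\mathbb P[0\leftrightarrow\partial B_r\text{ in }\{\varphi\ge h\}]&\le e^{-cr^\kappa}&&\text{if }h>h_*,\\ \sup_{\ell\le h}\mathbb P[0\text{ is not good at level }\ell]&\le2e^{-cr^\kappa}&&\text{if }h<h_*.\end{aligned}\tag{1}$$
In the notation of [DGRS], "good" is $\mathrm{Exist}(r,\ell)\cap\mathrm{Unique}(2r,\ell)$. The uniformity in $\ell$ is part of their statement.

Good sites can be *chained*. If $y_0,\dots,y_m$ is a $*$-path of good sites, then all strands in the boxes $B_{2r}(y_j)$ are connected to each other in $\{\varphi\ge\ell\}\cap\bigcup_jB_{4r}(y_j)$. Indeed, a strand in $B_r(y_{j+1})$ lies in both $B_{2r}(y_j)$ and $B_{2r}(y_{j+1})$.

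**Green function** [La, Theorem 1.5.4]. As $|x|\to\infty$, $g(0,x)\sim c_d|x|^{2-d}$, with $c_3=\frac3{2\pi}$.

**Boundaries** [DP, Lemma 2.1], [Ti]. Let $K\subset\mathbb Z^d$ be finite and connected. Its *exterior boundary* is the set of sites in the infinite component of $\mathbb Z^d\setminus K$ that have a neighbour in $K$. This set is $*$-connected. Its convex hull contains $K$, so its diameter is at least that of $K$.

**Gaussian facts.** Given all other coordinates, $\varphi_x$ is Gaussian with variance $1$. The Cameron–Martin space $H$ of $\varphi$ is the completion of the finitely supported functions in the norm
$$\|f\|^2=\frac1{2d}\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2\ \le\ 2\sum_xf(x)^2 .$$
Its reproducing kernel is $g$. Hence, for $f\in H$ and finitely supported $\mu$,
$$\Big(\sum_x\mu(x)f(x)\Big)^2\le\|f\|^2\sum_{x,y}\mu(x)\mu(y)g(x,y).\tag{2}$$

For finitely supported $f$, the Cameron–Martin formula [Ja, Theorem 14.1] reads $\mathbb P[\varphi+f\in A]=\mathbb E[1_A(\varphi)e^{Z_f-\|f\|^2/2}]$, where $Z_f$ is centred Gaussian with variance $\|f\|^2$. By Cauchy–Schwarz,
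$$\mathbb P[\varphi+f\in A]\le e^{\|f\|^2/2}\,\mathbb P[\varphi\in A]^{1/2}.\tag{3}$$
The formula also gives $\mathbb P[\varphi\in A]=\mathbb E[1_A(\varphi+f)e^{-Z_f-\|f\|^2/2}]$. Since $\mathbb P[Z_f\le0]\ge\frac12$,
$$\mathbb P[\varphi+f\in A]\ge\tfrac34\quad\Longrightarrow\quad\mathbb P[\varphi\in A]\ge\tfrac14e^{-\|f\|^2/2}.\tag{4}$$

Finally, we use the Gaussian isoperimetric inequality of Borell and Sudakov–Tsirelson [Bo]. Let $A,A'$ be events depending on finitely many coordinates, with $\mathbb P[A]\ge\frac12$, and let $s\geq 0$. If $\|f\|\ge s$ whenever $f\in H$, $\psi\in A$ and $\psi+f\in A'$, then
$$\mathbb P[A']\le e^{-s^2/2}.\tag{5}$$

## 3. Paths of rare local events

Fix $h\in\mathbb R$ and $a>0$. For each $r\geq 2$, let $E_r$ be a nonempty set of configurations $\psi\in\mathbb R^{\mathbb Z^d}$, membership of which depends only on $\{\psi\ge h\}\cap B_{4r}$. Call $x$ *bad for $\psi$* if $\psi(x+\cdot)\in E_r$. Define
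$$p_r=\sup_{t\in[-a,a]}\mathbb P[\varphi+t\in E_r],$$
$$q_r(N)=\mathbb P\big[\text{a $*$-path of sites bad for $\varphi$ joins $0$ to }\{|x|\ge N\}\big].$$

**Proposition 2.** *Suppose that $p_r$ decays faster than every power of $r$. Let $\delta\in(0,1)$. Then for every sufficiently large $r$,*
$$\limsup_{N\to\infty}\frac{\log N}N\log q_r(N)\le-(1-\delta)^4\,\frac\pi6a^2\quad\text{if }d=3,$$
$$\limsup_{N\to\infty}\frac1N\log q_r(N)<0\quad\text{if }d\ge4 .$$

In this section $N\geq2$ is real, and constants $c,C$ depend only on $d$ and $a$. Put $n=|B_{4r}|$ and
$$[f]_x=\frac{|f(x)|}a+n\max_{y\in B_{4r}(x)}|f(y)-f(x)|,\qquad w_x(\psi)=\inf\{[f]_x:\ x\text{ is bad for }\psi+f\}.$$
Thus $w_x(\psi)$ is the distance, in a norm on $\mathbb R^{B_{4r}(x)}$, from $\psi$ to the configurations for which $x$ is bad. It vanishes if $x$ is bad, and
$$|w_x(\psi+f)-w_x(\psi)|\le[f]_x.\tag{6}$$

### Step 1. A typical site is far from being bad

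**Lemma 3.** $\ \mathbb P[w_0(\varphi)<1]\le4(2an+1)\,p_r^{1/4}$.

*Proof.* Let $A_t$ be the event that some $\psi\in E_r$ satisfies $|\psi-\varphi-t|<2/n$ on $B_{4r}$. If $w_0(\varphi)<1$, then $\varphi+f\in E_r$ for some $f$ with $|f(0)|<a$ and $|f-f(0)|<1/n$ on $B_{4r}$. Rounding $f(0)$ towards $0$ shows that $A_t$ occurs for some $t\in\frac1n\mathbb Z\cap[-a,a]$. So it suffices to prove $\mathbb P[A_t]\le4p_r^{1/4}$ for each such $t$.

Let $J=\{y\in B_{4r}:|\varphi_y+t-h|\le2/n\}$. Given all other coordinates, $y\in J$ has probability at most $\frac{4}{n\sqrt{2\pi}}\le\frac2n$. Removing the factors of $2^{|J|}=\prod_y(1+1_{y\in J})$ one at a time gives
$$\mathbb E\,2^{|J|}\le(1+2/n)^n\le e^2.$$

Let $\xi$ be independent of $\varphi$, uniform on $\{\pm2/n\}^{B_{4r}}$, and zero outside $B_{4r}$. Then $\|\xi\|^2\le8/n\le1$. Suppose that $A_t$ occurs, with witness $\psi$. At sites of $B_{4r}\setminus J$, the values of $\psi$ and $\varphi+t+\xi$ lie on the same side of $h$, whatever $\xi$ is. At a site $y\in J$, the same holds if $\xi_y$ is positive when $\psi_y\ge h$ and negative otherwise. Hence, using (3) for each value of $\xi$,
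$$\mathbb E[2^{-|J|}1_{A_t}]\le\mathbb P[\varphi+t+\xi\in E_r]\le2\sqrt{p_r}.$$
By Cauchy–Schwarz, $\mathbb P[A_t]^2\le \mathbb E[2^{|J|}]\,\mathbb E[2^{-|J|}1_{A_t}]\le16\sqrt{p_r}$. ∎

### Step 2. The energy needed to affect spread-out sites

Let $\bar g(k)=\sup\{g(0,x):|x|\ge k-d\}$ and $V_N=2(N+1)\sum_{0\le k\le N}\bar g(k)$. The Green function asymptotics give
$$V_N\sim\frac3\pi N\log N\quad(d=3),\qquad V_N\le CN\quad(d\ge4).\tag{7}$$

**Lemma 4.** *Let $(x_i)_{i\in I}$ be sites indexed by a set $I\subset\mathbb Z\cap[0,N]$, with $|x_i-x_j|\ge|i-j|-d$ for all $i,j$. Then for every $f\in H$,*
$$\sum_{i\in I}[f]_{x_i}\le\sigma_N\|f\|,\qquad\text{where }\ \sigma_N=\frac{\sqrt{V_N}}a+Cn^2\sqrt N .$$

*Proof.* We have $\sum_{i,j}g(x_i,x_j)\le V_N$. So (2), applied to $\mu=\sum_i\operatorname{sgn}(f(x_i))1_{\{x_i\}}$, gives $\sum_i|f(x_i)|\le\sqrt{V_N}\,\|f\|$.

Write $|\nabla f(e)|$ for the absolute increment of $f$ along an edge $e$. The maximum in $[f]_x$ is at most $\sum_e|\nabla f(x+e)|$, where $e$ runs over the at most $dn$ edges of $B_{4r}$. Each site occurs at most $d+1$ times among the $x_i$. So for each $e$, Cauchy–Schwarz gives $\sum_i|\nabla f(x_i+e)|\le C\sqrt N\,\|f\|$. Sum over $e$ and multiply by $n$. ∎

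### Step 3. Concentration of a passage time

Let $Q_x=x+[-\frac12,\frac12]^d\subset\mathbb R^d$. For $\theta\in(0,1]$ put
$$D^\theta(\psi)=\bigcup\{Q_x:\ w_x(\psi)<\theta\}.$$
The *$\theta$-cost* of a polygonal curve in $\mathbb R^d$ is its length outside $D^\theta(\psi)$. Lowering $\theta$ can only increase the cost.

Let $F(N,\theta)$ be the event that some polygonal curve from $0$ to $\{|z|\ge N\}$ has $\theta$-cost less than $\theta N$. Curves may be stopped on reaching $\{|z|=N\}$, so this event depends on finitely many coordinates.

**Lemma 5.** *If $0<\theta'<\theta\le1$ and $\mathbb P[F(N,\theta)]\le\frac12$, then*
$$\mathbb P[F(N,\theta')]\le\exp\Big(-\frac{(\theta-\theta')^4N^2}{2\sigma_N^2}\Big).$$

*Proof.* Let $\psi\notin F(N,\theta)$ and $\psi+f\in F(N,\theta')$, with $f\in H$. By (5), it suffices to show that $\sigma_N\|f\|\ge(\theta-\theta')^2N$.

Put $D=D^\theta(\psi)$ and $D'=D^{\theta'}(\psi+f)$. Let $T(z)$ be the infimum, over polygonal curves from $0$ to $z$, of the length outside $D$. The function $T$ is $1$-Lipschitz, vanishes at $0$, and is at least $\theta N$ on $\{|z|\ge N\}$. It is constant on each cube of $D$, so $T(D)$ is countable.

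Take a curve $\gamma$ from $0$ to $\{|z|\ge N\}$ whose length outside $D'$ is less than $\theta'N$. Then
$$[0,\theta N]\subset T(\gamma)\subset T(\gamma\setminus D')\cup T(D)\cup T(D'\setminus D).$$
The first set on the right has Lebesgue measure at most $\theta'N$, and the second has measure zero. Let $I$ be the set of integers $i\in[0,N]$ such that $[i,i+1)$ meets $T(D'\setminus D)$. It follows that $|I|\ge(\theta-\theta')N$.

For $i\in I$, choose $z_i\in D'\setminus D$ with $T(z_i)\in[i,i+1)$. Choose a site $x_i$ with $z_i\in Q_{x_i}$ and $w_{x_i}(\psi+f)<\theta'$. Since $z_i\notin D$, we have $w_{x_i}(\psi)\ge\theta$. So $[f]_{x_i}\ge\theta-\theta'$ by (6). Moreover,
$$|x_i-x_j|\ge|T(z_i)-T(z_j)|-\sqrt d\ge|i-j|-1-\sqrt d\ge|i-j|-d .$$
Lemma 4 now gives $\sigma_N\|f\|\ge(\theta-\theta')|I|\ge(\theta-\theta')^2N$. ∎

### Step 4. The passage time is nearly maximal

**Lemma 6.** *Put $\theta_N=1-\delta+1/\log N$. If $r$ is large enough, then $\mathbb P[F(N,\theta_N)]\le\frac12$ for all $N\ge n^8$.*

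*Proof.* For large $r$ we have $\theta_N\le1$ whenever $N\ge n^8$. We prove the claim for $n^8\le N\le n^{2^k}$ by induction on $k\ge4$.

First let $N\le n^{16}$. By Lemma 3, the probability that $w_x<1$ for some $x\in B_{2N}$ is at most $Cn^{16d+1}p_r^{1/4}$. This is below $\frac12$ for large $r$. If there is no such $x$, then $D^{\theta_N}$ misses $\{|z|\le N\}$, and $F(N,\theta_N)$ fails.

Now let $N>n^{16}$, and assume the claim for $R=\sqrt N$. Let $\theta'$ be the midpoint of $\theta_N$ and $\theta_R$, so that
$$\theta_R-\theta'=\theta'-\theta_N=\frac1{2\log N}.$$
Since $n^4\le\sqrt R$, (7) gives $\sigma_R^2\le CR^{3/2}$. By Lemma 5,
$$|B_{2N}|\;\mathbb P[F(R,\theta')]\le CN^d\exp\big(-cN^{1/4}/(\log N)^4\big)\le\tfrac12,$$
provided $r$, and hence $N$, is large. So with probability at least $\frac12$, no translate of $F(R,\theta')$ by a site of $B_{2N}$ occurs. We show that $F(N,\theta_N)$ then fails.

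Take a curve from $0$ to $\{|z|\ge N\}$. Cut it into consecutive pieces, each ending when it first reaches distance $R$ from its own starting point. There are at least $\lfloor N/R\rfloor\ge R-1$ complete pieces starting in $\{|z|\le N\}$. By adding a segment of length at most $\sqrt d/2$ at each end, we turn such a piece into a curve from some site $x\in B_{2N}$ to $\{|z-x|\ge R\}$. So each piece has $\theta'$-cost at least $\theta'R-d$. The $\theta_N$-cost of the whole curve is therefore at least
$$(R-1)(\theta'R-d)\ge\theta'N-(d+1)\sqrt N\ge\theta_NN,$$
again for large $r$. None of the conditions on $r$ depends on $k$. ∎

*Proof of Proposition 2.* Fix $r$ as in Lemma 6. The segment between $*$-neighbours $x,y$ lies in $Q_x\cup Q_y$. So a $*$-path of bad sites gives a curve of zero $\theta'$-cost for every $\theta'>0$. Apply Lemma 5 with $\theta=\theta_N$ and let $\theta'\downarrow0$. This gives
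$$q_r(N)\le\exp\Big(-\frac{(1-\delta)^4N^2}{2\sigma_N^2}\Big)\qquad(N\ge n^8).$$
As $r$ is now fixed, (7) gives $\sigma_N^2\sim\frac3{\pi a^2}N\log N$ if $d=3$, and $\sigma_N^2=O(N)$ if $d\ge4$. ∎

## 4. The upper bounds in Theorem 1

For $h=h_*$ the upper bound in (a) is trivial. Let $h\ne h_*$ and $0<a<|h-h_*|$. Define
$$E_r=\begin{cases}\{B_{r+1}\leftrightarrow\partial B_{2r}\text{ in }\{\varphi\ge h\}\}&\text{if }h>h_*,\\ \{0\text{ is not good at level }h\}&\text{if }h<h_*.\end{cases}$$
Apply (1) at level $h-a$ in the first case, with a union bound, and at level $h+a$ in the second. This shows that $p_r$ decays faster than every power of $r$. Fix $\delta\in(0,1)$, and then $r$ as in Proposition 2.

Suppose that $\mathcal C$ is finite and has sup-norm diameter greater than $4r$. We claim that *every site $x$ at sup-norm distance exactly $r+1$ from $\mathcal C$ is bad.* Indeed, $\mathcal C$ contains a path in $B_{2r}(x)$ from $B_{r+1}(x)$ to $\partial B_{2r}(x)$. This proves the claim if $h>h_*$. If $h<h_*$, note that this path is a strand. Were $x$ good, the path would be connected to a strand in $B_r(x)$. But $\mathcal C$ does not meet $B_r(x)$.

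Let $M=\lfloor\max_{y\in\mathcal C}|y|\rfloor$, and let $S$ be the exterior boundary of $\bigcup_{y\in\mathcal C}B_r(y)$. Then $S$ is $*$-connected, lies in $B_{M+r+1}$, and has Euclidean diameter at least $M$. By the claim, all its sites are bad. So for large $N$,
$$\mathbb P\Big[|\mathcal C|<\infty,\ \max_{y\in\mathcal C}|y|\ge N\Big]\le\sum_{M\ge\lfloor N\rfloor}|B_{M+r+1}|\;q_r(M).$$

The left side bounds $\mathsf A_h(N)$, and it bounds $\tau_h(x)$ when $N=|x|$. The polynomial factor and the sum do not change the rates in Proposition 2. For $d=3$, let $\delta\downarrow0$ and $a\uparrow|h-h_*|$. For $d\ge4$, decrease $c$ to cover small $N$ and $|x|$, which is possible because $\mathbb P[\varphi_0\ge h]<1$. ∎

## 5. The lower bounds in Theorem 1

Since $\mathsf A_h(N)\ge\tau_h(Ne_1)$, it suffices to bound $\tau_h(x)$ from below.

### Dimensions $d\ge4$

Let $\gamma$ be a shortest lattice path from $0$ to $x$. Let $K$ consist of $\gamma$ and its neighbours, and let $G$ be the covariance matrix of $\varphi|_K$. Taking $f=\mu$ in (2) gives $G\ge\frac12\mathrm{Id}$. Hadamard's inequality gives $\det G\le g(0,0)^{|K|}$. So the density of $\varphi|_K$ at $v\in\mathbb R^K$ is at least
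$$(2\pi g(0,0))^{-|K|/2}e^{-|v|^2}.$$
Integrate over those $v$ with values in $[h,h+1]$ on $\gamma$ and in $[h-1,h)$ on $K\setminus\gamma$. This gives $\tau_h(x)\ge\mathbb P[\mathcal C=\gamma]\ge e^{-C|x|}$. ∎

### Dimension $d=3$

Put $N=|x|$, and let $\rho(z)$ be the Euclidean distance from $z\in\mathbb R^3$ to the segment $[0,x]$. For $0<\alpha<\beta\le1$, let $\chi$ equal $1$ on $\{\rho\le N^\alpha\}$, equal $0$ on $\{\rho\ge N^\beta\}$, and interpolate linearly in $\log\rho$ in between. For $y\in\mathbb Z^3$ define
$$u_{\alpha,\beta}(y)=\int_{Q_y}\chi(z)\,dz.$$
This function equals $1$ where $\rho\le N^\alpha-1$, and $0$ where $\rho\ge N^\beta+1$.

Its increment from $y$ to $y+e_i$ is $\int_0^1\int_{Q_y}\partial_i\chi(z+te_i)\,dz\,dt$. Jensen's inequality therefore gives $\|u_{\alpha,\beta}\|^2\le\frac16\int|\nabla\chi|^2$. The surface $\{\rho=s\}$ has area $2\pi sN+4\pi s^2$, so
$$\|u_{\alpha,\beta}\|^2\le\frac16\int_{N^\alpha}^{N^\beta}\frac{2\pi sN+4\pi s^2}{\big(s(\beta-\alpha)\log N\big)^2}\,ds=\frac{1+o(1)}{\beta-\alpha}\cdot\frac{\pi N}{3\log N}.\tag{8}$$

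Fix $\delta\in(0,\frac13)$. Put $r=\lceil N^{\delta/2}\rceil$ and $b=(\log N)1_{B_r(0)\cup B_r(x)}$, and define the shift
$$f=(h-h_*-\delta)\,u_{3\delta,1}+2\delta\,u_{\delta,2\delta}+b .$$
Since $\|b\|^2\le Cr^3(\log N)^2=o(N/\log N)$, (8) and the triangle inequality give
$$\|f\|^2\le\Big(\frac{|h-h_*|+\delta}{\sqrt{1-3\delta}}+2\sqrt\delta+o(1)\Big)^2\frac{\pi N}{3\log N}.\tag{9}$$

By (1), a Gaussian tail bound and a union bound, with probability tending to $1$ every $y\in B_{3N}$ has the following properties:

1. $y$ is good at level $h_*-\delta$;
2. $\varphi_y\ge h_*-\log N$;
3. $y$ is not connected to $\partial B_r(y)$ in $\{\varphi\ge h_*+\delta\}$.

Assume these, and take $N$ large.

In the tube $\{\rho\le N^\delta-1\}$ we have $f=h-h_*+\delta+b$. So $\{\varphi+f\ge h\}$ contains the part of $\{\varphi\ge h_*-\delta\}$ in the tube. By property 2, it also contains $B_r(0)$ and $B_r(x)$. By property 1, we may chain along a $*$-path from $0$ to $x$ that stays within distance $1$ of the segment. This connects the two boxes inside the tube. Hence $0\leftrightarrow x$ in $\{\varphi+f\ge h\}$.

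In the shell $\{N^{2\delta}+1\le\rho\le N^{3\delta}-1\}$ we have $f=h-h_*-\delta$. There $\{\varphi+f\ge h\}$ coincides with $\{\varphi\ge h_*+\delta\}$. The shell is much thicker than $r$, so by property 3 no path in this set crosses it.

Thus, with probability tending to $1$, the cluster of $0$ in $\{\varphi+f\ge h\}$ is finite and contains $x$. By (4), $\tau_h(x)\ge\frac14e^{-\|f\|^2/2}$ for large $N$. Insert (9), let $N\to\infty$, and then let $\delta\downarrow0$. This proves the lower bound for every $h\in\mathbb R$, and completes the proof of Theorem 1. ∎

## 6. Complement: local uniqueness and two arms

[GRS] also obtain these estimates for the failure of local uniqueness and for the two-arms event. We recover them as well. This section is not needed for Theorem 1.

Let $Y_N$ be the number of clusters of $\{\varphi\ge h\}$ that meet both $B_N$ and $\partial B_{2N}$. Let $X_N\ge Y_N$ be the number of components of $\{\varphi\ge h\}\cap(B_{2N}\setminus B_N)$ that meet both $\partial B_{N+1}$ and $\partial B_{2N}$.

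**Corollary 7.** *Let $h\le h_*$ if $d=3$, and $h<h_*$ if $d\ge4$. Let $W_N$ be events with*
$$\{Y_N\ge2\}\subset W_N\subset\{Y_N=0\}\cup\{X_N\ge2\}.$$
*Then $\mathbb P[W_N]$ obeys, as $N\to\infty$, the estimates stated for $\mathsf A_h(N)$ in Theorem 1.*

*Proof.* For the upper bound we may assume $h<h_*$. Take $r$ as in Section 4, so that "bad" means "not good at level $h$". Outside an event of probability at most $|B_{3N}|\,q_r(N-10r)$, every $*$-connected set of bad sites in $B_{3N}$ has Euclidean diameter less than $N-10r$. By Proposition 2, it suffices to show that this forces $Y_N\ge1$ and $X_N\le1$ for large $N$.

The component of $0$ in $B_{N-2r}\cup\{\text{good sites}\}$ must leave $B_{2N+r}$, since otherwise its exterior boundary would be too large a bad set. Chaining along a good path in this component gives $Y_N\ge1$.

The component of $0$ in $B_{N+4r}\cup\{\text{bad sites}\}$ stays in $B_{2N-5r}$. Its exterior boundary is a $*$-connected set of good sites $y$, each with $B_{4r}(y)\subset B_{2N}\setminus B_N$. Every component counted by $X_N$ contains such a site $y$, and hence a strand in $B_{2r}(y)$. Chaining gives $X_N\le1$.

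For the lower bound with $d\ge4$, apply the density bound of Section 5 to the union of the segments $\pm[Ne_1,2Ne_1]$. For $d=3$, take $x=Ne_1$ in Section 5 and shift the field by
$$f(\cdot-Ne_1)+(\delta u_{\delta,2\delta}+b)(\cdot+2Ne_1).$$
The two terms have disjoint supports. On the event used in Section 5, the first term creates a cluster containing $Ne_1$ and $2Ne_1$ and confined by its shell. The second connects $-Ne_1$ to $-2Ne_1$, because $h\le h_*$. So $Y_N\ge2$ for the shifted field. The bound (9) holds for this shift with $3\sqrt\delta$ in place of $2\sqrt\delta$, and we conclude by (4) as before. ∎
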